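\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wh}{{\circ}}
\newcommand{\bl}{{\bullet}}

\newtheorem{theo}{Theorem}

\begin{document}

\title[Loops and Fuss-Catalan categories]{Loops, Fuss-Catalan categories and quantum symmetries of inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

{\bf Abstract.} Banica's theorem, which describes by Fuss-Catalan diagrams the representations of the quantum automorphism group of an inclusion with a $(\beta,\omega)$-form, is given a short proof. The diagrams act directly on the loops of the Bratteli diagram, and no presentation by generators and relations is needed.

\section*{Introduction}

A finite dimensional $\C^*$-algebra $D$ with a faithful state $\varphi$ has a quantum automorphism group, constructed by Wang in \cite{wang}. Asking that a subalgebra $B$ be preserved as well leads to a Hopf $\C^*$-algebra $A_{aut}(B\subset D,\varphi)$. Banica proved in \cite{ba} that if $\varphi$ is a $(\beta,\omega)$-form, then its corepresentations form the completion of the category of Fuss-Catalan diagrams of Bisch and Jones \cite{bj}.

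By Tannakian duality, the problem is to compute the category generated by three operators: the multiplication $m$, the unit $u$ and the projection $e$ onto $B$. In \cite{ba} this is done by finding a presentation of the Fuss-Catalan category. One derives from it the relations of Bisch and Jones, applies their presentation theorem for the endomorphism algebras, extends the resulting morphism to all arrows, and then checks the relations on $m,u,e$. The recent account \cite{book} takes the same route. For tensor product inclusions with their canonical traces there is another approach, through free wreath products and free products of planar algebras; see Tarrago and Wahl \cite{tw} and Valvekens \cite{va}.

In this paper we prove the whole theorem, for arbitrary inclusions and without assuming that $\varphi$ is a trace, and we have no relations to check. The point is that a $(\beta,\omega)$-form puts weights on the Bratteli diagram of $\C\subset B\subset D$ which add up to $\beta$ or $\omega$ around each vertex (\S 4). With such weights every diagram has an explicit matrix (\S 3). Up to scalars, $m,u,e$ are the matrices of three diagrams, and these generate all the others, as one sees by removing two strings at a time (\S 2). Apart from linear algebra and elementary plane topology, we use only Woronowicz's duality (\S 5), at the same place as \cite{ba} does.

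The tools are known. The state sum of \S 3 is that of Jones' graph planar algebra \cite{jo}, whose link with coactions is studied in \cite{coact}. The weighted graphs are a two-colored form of the fair and balanced graphs of De Commer and Yamashita \cite{dy}. Theorem 2 is in substance a special case of a construction of Ferrer and Hern\'andez Palomares \cite{fh}, who build on work of Morrison and Walker; we prove it in full. What is added here is the reading of $(\beta,\omega)$-forms as such graphs, together with a direct proof of generation.

\section{Preliminaries}

Until \S 5, a \emph{category} is a $\C$-linear strict tensor $*$-category $C$ whose objects are the integers $k\geq0$, tensored by addition. We write $C(k,l)$ for the arrows from $k$ to $l$, $1_k$ for the identity of $k$, and $1=1_1$. A \emph{morphism} of categories is linear, fixes the objects, and preserves identities, composition, $\otimes$ and $*$. The subcategory generated by a set of arrows $X$ is denoted $\langle X\rangle$. A finite dimensional Hilbert space $H$ gives a category $\N H$, with
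$$\N H(k,l)={\mathcal L}(H^{\otimes k},H^{\otimes l}).$$

Consider a unital inclusion $B\subset D$ of finite dimensional $\C^*$-algebras. A faithful state $\varphi$ makes $D$ a Hilbert space, with $\langle f,g\rangle=\varphi(g^*f)$. The multiplication, the unit and the orthogonal projection onto $B$ are then arrows
$$m\in\N D(2,1),\qquad u\in\N D(0,1),\qquad e\in\N D(1,1).$$
Following \cite{ba}, $\varphi$ is a \emph{$\delta$-form} if $mm^*=\delta^21$. For $\beta,\omega>0$, it is a \emph{$(\beta,\omega)$-form} if

(i) $\varphi$ is a $\beta\omega$-form on $D$,

(ii) $\varphi_{|B}$ is a $\beta$-form on $B$,

(iii) $e$ is a map of $B$-$B$ bimodules.

\section{The Fuss-Catalan category}

Put $4k$ points on the upper side of a rectangle and $4l$ points on the lower side, each row being colored in consecutive \emph{blocks} $\wh\bl\bl\wh$. A \emph{diagram} is a pairing of these points by disjoint strings in the rectangle, each with two ends of the same color, taken up to isotopy. Let $P(k,l)$ be the vector space having the diagrams as a basis. These spaces form a category $P$. The product $ST$ is obtained by stacking $T$ above $S$ and replacing each white circle by a factor $\beta$ and each black circle by a factor $\omega$. The tensor product is juxtaposition, and $*$ is reflection in a horizontal line.\footnote{In \cite{ba} the values of the two circles are listed in the other order. The projection $e=\omega^{-1}E$ used there requires that $\omega$ be attached to the inner color of a block, as it is here.}

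Number the points of each row from the left. We need three diagrams.

-- $U\in P(0,1)$ joins the lower points 1--4 and 2--3.

-- $M\in P(2,1)$ joins the upper points 3--6 and 4--5, and has four through strings.

-- $E\in P(1,1)$ joins 2--3 in each row, and has two through strings.

The diagram $R_1=M^*U$ consists of four nested arcs. Thus the diagram $R_l\in P(0,2l)$ with $4l$ nested arcs, which equals $(1\otimes R_{l-1}\otimes1)R_1$, lies in $\langle M,U\rangle$. It allows us to move all points to the upper row, and back: for $z\in P(k,l)$ we have
\begin{equation}\label{bend}
\hat z:=R_l^*(z\otimes1_l)\in P(k+l,0),\qquad z=(\hat z\otimes1_l)(1_k\otimes R_l).
\end{equation}

Call $z$ \emph{null} if the scalar $\hat z\hat z^*$, which is the unnormalized Markov trace of $zz^*$, vanishes. If $J$ is a morphism from $P$ to a nonzero $\C^*$-category, such as $\N H$, then (\ref{bend}) gives
\begin{equation}\label{null}
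J(z)=0\iff J(\hat z)=0\iff J(\hat z)J(\hat z)^*=0\iff z\mbox{ is null}.
\end{equation}
So there is only one possible way for the diagrams to span a $\C^*$-category, namely
$$FC=P/\{\mbox{null elements}\}.$$
This is the Fuss-Catalan $\C^*$-category. For $\beta,\omega\geq2$ we will see in \S 3 that $FC=P$. For smaller parameters the quotient, which is implicit in \cite{ba}, cannot be omitted: if $\beta=1$ then $E-UU^*$ is null.

\begin{theo}
$P=\langle M,U,E\rangle$.
\end{theo}

\begin{proof}
By (\ref{bend}) it suffices to obtain each diagram $T\in P(n,0)$. We use induction on $n$, the case $n=0$ being trivial.

Cut each block into two \emph{halves}, $\wh\bl$ and $\bl\wh$. No string has both ends in one half. Call a string \emph{short} if it joins two adjacent halves, and \emph{long} otherwise. There is a half $h$ whose two strings are short. Indeed, if there are long strings, take an innermost one and let $h$ be a half lying strictly between its ends; if there are none, any half will do.

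Two adjacent halves read $\wh\bl\,|\,\bl\wh$ or $\bl\wh\,|\,\wh\bl$. A string between them joins either the two inner points or the two outer points, and in the second case the inner points are joined as well. Hence either $h$ is joined to one neighbor by two nested strings, or its left point is joined to the preceding point and its right point to the following one. So $T$ contains, within one block or two consecutive blocks, one of the following pairs of strings.
$$\begin{array}{c|c|c|c|c}
\mbox{strings}&\mbox{1--4, 2--3}&\mbox{3--6, 4--5}&\mbox{2--3, 4--5}&\mbox{4--5, 6--7}\\ \hline
Z&U^*&M&M(E\otimes1)&M(1\otimes E)
\end{array}$$
In each case the diagram $Z$ consists of these two upper arcs, its other strings being through strings. Therefore $T=T'(1_i\otimes Z\otimes1_j)$ for some $i,j$, where $T'\in P(n-1,0)$ is $T$ with the two strings deleted.
\end{proof}

\section{Loops on weighted graphs}

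Consider a finite graph, with multiple edges allowed, on a vertex set $V_0\sqcup V_1\sqcup V_2$ with $V_0=\{o\}$. Assume that each edge is either white, joining $V_0$ to $V_1$, or black, joining $V_1$ to $V_2$. A bar denotes reversal of oriented edges and of paths. We speak of a \emph{$(\beta,\omega)$-graph} if the oriented edges carry weights $\mu(a)>0$ such that $\mu(\bar a)=\mu(a)^{-1}$ and
\begin{equation}\label{fair}
\sum_{\substack{a\text{ white}\\ \text{from }x}}\mu(a)=\beta\quad(x\in V_0\cup V_1),\qquad
\sum_{\substack{b\text{ black}\\ \text{from }x}}\mu(b)=\omega\quad(x\in V_1\cup V_2).
\end{equation}

Let $H$ be the Hilbert space having as orthonormal basis the loops at $o$ colored $\wh\bl\bl\wh$. We write them $[p\bar q]$, where $p,q$ are paths of length two from $o$ to the same vertex of $V_2$. For $p=ab$ we put $\mu(p)=\mu(a)\mu(b)$. By concatenation, the loops at $o$ colored $(\wh\bl\bl\wh)^k$ are an orthonormal basis of $H^{\otimes k}$.

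\begin{theo}
For any $(\beta,\omega)$-graph there is a morphism $J:P\to\N H$ with
\begin{align*}
J(U)&=\sum_p\mu(p)^{1/2}[p\bar p],\\
J(M)\big([p\bar q]\otimes[r\bar s]\big)&=\delta_{qr}\,\mu(q)^{-1/2}[p\bar s],\\
J(E)[ab\bar b'\bar a']&=\delta_{bb'}\,\mu(b)^{1/2}\sum_c\mu(c)^{1/2}[ac\bar c\bar a'],
\end{align*}
where $c$ runs over the black edges leaving the end of $a$.
\end{theo}

\begin{proof}
By a \emph{picture} we mean a smooth drawing of a diagram, with strings vertical near their ends, or a stack of such drawings with the circles left in place.

Given a region of a diagram, count modulo 2 the white strings and the black strings separating it from the left side. Every region touches a row, so the result is $(0,0)$, $(1,0)$ or $(1,1)$. We say accordingly that the region has \emph{height} 0, 1 or 2. Along any row the heights read $0,1,2,1,0,\ldots,0$, so they match under stacking and are defined for all pictures. White strings separate heights 0 and 1, and black strings separate heights 1 and 2.

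A \emph{labeling} of a picture assigns to each region of height $i$ a vertex in $V_i$, and to each string an edge joining the vertices on its two sides. Orient a string, let $\theta$ be the total counterclockwise rotation of its tangent, and let $a$ be its edge, oriented from the right side of the string to the left side. Give this string the weight
$$\mu(a)^{\theta/2\pi}.$$
The orientation does not matter, since reversing it changes $(a,\theta)$ into $(\bar a,-\theta)$. By the theorem of turning tangents, the weight is
\begin{equation}\label{weights}
1\mbox{ for a through string},\quad\mu(a)^{1/2}\mbox{ for an arc},\quad\mu(a)\mbox{ for a circle}.
\end{equation}
Here an arc is a string with both ends on one row, and $a$ points from the outside to the inside of the arc or circle.

Reading a labeling from left to right along the two rows gives an upper and a lower loop. For a picture $T$ and loops $\xi,\eta$ define
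$$\langle J(T)\xi,\eta\rangle=\sum_{\text{labelings}}\ \prod_{\text{strings}}\mu(a)^{\theta/2\pi},$$
the sum being over the labelings with upper loop $\xi$ and lower loop $\eta$.

For a picture without circles, (\ref{weights}) shows that $J(T)$ depends only on the diagram. It also gives the three formulae in the statement, as well as $J(1_k)=1_k$ and $J(T^*)=J(T)^*$. We have $J(S\otimes T)=J(S)\otimes J(T)$, because the only region shared by $S$ and $T$ has height 0 and must be labeled $o$.

A labeling of a stack of two pictures is a pair of labelings giving the same loop on the middle row, and rotation angles add when strings are joined. So the operator associated to the stack is $J(S)J(T)$. Now take an innermost circle of the stack, fix all labels outside it, and let $x$ be the label of the surrounding region. The labeling is completed by choosing any edge $a$ leaving $x$ and having the color of the circle, and this choice contributes $\mu(a)$. By (\ref{fair}) the circle can thus be replaced by the factor $\beta$ or $\omega$. Removing the circles one by one gives $J(S)J(T)=J(ST)$.
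\end{proof}

We record a consequence, which goes back to \cite{bj} and is not needed in the proofs below: \emph{if $\beta,\omega\geq2$ then $FC=P$.} The usual argument for Temperley-Lieb diagrams applies. Write $\beta=s+s^{-1}$ and $\omega=t+t^{-1}$ with $s,t>0$. Take one vertex in each $V_i$ and two edges of each color. Give the oriented edges signs, so that reversing an edge or passing to the parallel one changes the sign. The weights $s^{\pm1}$ on white edges and $t^{\pm1}$ on black edges make this a $(\beta,\omega)$-graph, and the basis of $H^{\otimes n}$ consists of all words of $4n$ signs. For a diagram $T\in P(n,0)$, the form $J(T)$ is nonzero exactly on the words having opposite signs at the two ends of each string. The lexicographically first of these, with $+$ before $-$, has $+$ at all left ends, and it determines $T$ by matching brackets. So the $J(T)$ are linearly independent, and by (\ref{bend}) and (\ref{null}) only 0 is null.

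\section{Inclusions of finite dimensional $\C^*$-algebras}

\begin{theo}
Any $(\beta,\omega)$-form on $B\subset D$ gives rise to a $(\beta,\omega)$-graph and to a unitary identification $H=D$ under which
$$u=(\beta\omega)^{-1/2}J(U),\qquad m=(\beta\omega)^{1/2}J(M),\qquad e=\omega^{-1}J(E).$$
\end{theo}

\begin{proof}
Index the simple summands of $B$ by $V_1$ and those of $D$ by $V_2$. For suitable Hilbert spaces $K_x$ and $K_{xy}$ we have
$$B=\bigoplus_x{\mathcal L}(K_x),\quad D=\bigoplus_y{\mathcal L}\Big(\bigoplus_xK_x\otimes K_{xy}\Big),\quad B'\cap D=\bigoplus_{x,y}1\otimes{\mathcal L}(K_{xy}).$$

We first factor the density of $\varphi$; this is a finite dimensional case of Takesaki's argument \cite{ta}. Write $\varphi=\Tr_D(Q\,\cdot)$ and $\varphi_{|B}=\Tr_B(Q_0\,\cdot)$, where each trace is 1 on the minimal projections of its algebra, and $Q\in D$, $Q_0\in B$ are positive and invertible. We have $\varphi e=\varphi$ because $1\in B$. So for $d\in D$ and $g\in B$, condition (iii) gives
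$$\varphi(dg)=\varphi(e(d)g)=\varphi(Q_0^{-1}gQ_0\,e(d))=\varphi(Q_0^{-1}gQ_0\,d).$$
Thus $gQ=QQ_0^{-1}gQ_0$, which says that $Q_1=QQ_0^{-1}$ lies in $B'\cap D$. In particular $Q_1$ commutes with $Q_0$, so $Q_1=Q_0^{-1/2}QQ_0^{-1/2}$ is positive and invertible.

Choose orthonormal eigenbases for $Q_0$ in each $K_x$ and for $Q_1$ in each $K_{xy}$. Take their elements as white edges $a:o\to x$ and black edges $b:x\to y$ respectively. Let $\lambda(a)$, $\lambda(b)$ be the eigenvalues, and put $\lambda(ab)=\lambda(a)\lambda(b)$. These bases provide matrix units $f_{pq}$ for $D$ and $f_{aa'}=\sum_bf_{ab,a'b}$ for $B$, and since $Q=Q_1Q_0$ we have
$$\varphi(f_{pq})=\delta_{pq}\lambda(p),\qquad\varphi(f_{aa'})=\delta_{aa'}\lambda(a).$$

The elements $[p\bar q]:=\lambda(q)^{-1/2}f_{pq}$ are therefore an orthonormal basis of $D$, which identifies $D$ with $H$. In this basis
\begin{equation}\label{um}
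u=\sum_p\lambda(p)^{1/2}[p\bar p],\qquad m\big([p\bar q]\otimes[r\bar s]\big)=\delta_{qr}\,\lambda(q)^{-1/2}[p\bar s].
\end{equation}
Likewise the elements $\lambda(a')^{-1/2}f_{aa'}=\sum_c\lambda(c)^{1/2}[ac\bar c\bar a']$ are an orthonormal basis of $B$, so
\begin{equation}\label{e}
e[ab\bar b'\bar a']=\delta_{bb'}\,\lambda(b)^{1/2}\sum_c\lambda(c)^{1/2}[ac\bar c\bar a'].
\end{equation}

It remains to add up the weights. From $\varphi(1)=1$ and $f_{aa}=\sum_bf_{ab,ab}$ we get, for $x\in V_1$,
$$\sum_a\lambda(a)=1,\qquad\sum_{b\text{ from }x}\lambda(b)=1.$$
By (\ref{um}), $mm^*$ acts on the summand $y$ of $D$ as the scalar $\sum_{q\text{ to }y}\lambda(q)^{-1}$, and the same computation holds in $B$. So conditions (ii) and (i) read, for $x\in V_1$ and $y\in V_2$,
$$\beta^2=\sum_{a\text{ to }x}\lambda(a)^{-1},\qquad\beta^2\omega^2=\sum_{ab\text{ to }y}\lambda(a)^{-1}\lambda(b)^{-1}=\beta^2\sum_{b\text{ to }y}\lambda(b)^{-1}.$$
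Put $\mu(a)=\beta\lambda(a)$ and $\mu(b)=\omega\lambda(b)$, and give the reversed edges the inverse weights. The last four identities are then exactly (\ref{fair}). Comparing (\ref{um}) and (\ref{e}) with theorem 2 finishes the proof.
\end{proof}

\section{Quantum automorphism groups of inclusions}

For a finite dimensional Hilbert space $H$ and a set $X$ of arrows of $\N H$, let $A_X$ be the universal $\C^*$-algebra generated by the entries of a unitary $v\in{\mathcal L}(H)\otimes A_X$ such that
$$(z\otimes1)\,v^{\otimes k}=v^{\otimes l}\,(z\otimes1)\qquad\mbox{for all }z\in X\cap\N H(k,l).$$
By definition, $A_{aut}(B\subset D,\varphi)$ is the algebra obtained from $H=D$ and $X=\{m,u,e\}$.

We use Woronowicz's Tannakian duality (\cite{wo}, see also \cite[\S 2.3]{nt}) in its standard form for a self-conjugate generator. \emph{Suppose that $C=\langle X\rangle$ contains an arrow $r\in C(0,2)$ with $(r^*\otimes1)(1\otimes r)=1$. Then $(A_X,v)$ is a compact matrix pseudogroup, $\Hom(v^{\otimes k},v^{\otimes l})=C(k,l)$ for all $k,l$, and the tensor $\C^*$-category of finite dimensional unitary corepresentations of $A_X$ is the completion of $C$ under direct sums and subobjects.}

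\begin{theo}[Banica]
Let $\varphi$ be a $(\beta,\omega)$-form on $B\subset D$. The finite dimensional corepresentations of $A_{aut}(B\subset D,\varphi)$ form a tensor $\C^*$-category equivalent to the completion of $FC$, with $v$ corresponding to the object $1$.
\end{theo}

\begin{proof}
Theorems 2 and 3 give a morphism $J:P\to\N D$ sending $M,U,E$ to nonzero multiples of $m,u,e$. Its image is $\langle m,u,e\rangle$ by theorem 1, and its kernel is the set of null elements by (\ref{null}). Hence the null elements form a tensor $*$-ideal, and $J$ induces an isomorphism
$$FC\simeq\langle m,u,e\rangle.$$
Since $(R_1^*\otimes1)(1\otimes R_1)=1$ in $P$, duality applies with $r=J(R_1)$ and gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} T. Banica, Quantum groups and Fuss-Catalan algebras, {\em Comm. Math. Phys.} {\bf 226} (2002), 221--232; arXiv:math/0010084.

\bibitem{coact} T. Banica, The planar algebra of a coaction, {\em J. Operator Theory} {\bf 53} (2005), 119--158; arXiv:math/0207035.

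\bibitem{book} T. Banica, {\em Basic quantum algebra}, arXiv:2507.11459.

\bibitem{bj} D. Bisch and V. F. R. Jones, Algebras associated to intermediate subfactors, {\em Invent. Math.} {\bf 128} (1997), 89--157.

\bibitem{dy} K. De Commer and M. Yamashita, Tannaka-Krein duality for compact quantum homogeneous spaces II. Classification of quantum homogeneous spaces for quantum $SU(2)$, {\em J. Reine Angew. Math.} {\bf 708} (2015), 143--171.

\bibitem{fh} G. Ferrer and R. Hern\'andez Palomares, Classifying module categories for generalized Temperley-Lieb-Jones $*$-2-categories, arXiv:1905.00471.

\bibitem{jo} V. F. R. Jones, The planar algebra of a bipartite graph, in {\em Knots in Hellas '98}, World Scientific (2000), 94--117.

\bibitem{nt} S. Neshveyev and L. Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France (2013).

\bibitem{ta} M. Takesaki, Conditional expectations in von Neumann algebras, {\em J. Funct. Anal.} {\bf 9} (1972), 306--321.

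\bibitem{tw} P. Tarrago and J. Wahl, Free wreath product quantum groups and standard invariants of subfactors, {\em Adv. Math.} {\bf 331} (2018), 1--57; arXiv:1609.01931.

\bibitem{va} M. Valvekens, Some remarks on free products of rigid $C^*$-2-categories, arXiv:2008.12994.

\bibitem{wang} S. Wang, Quantum symmetry groups of finite spaces, {\em Comm. Math. Phys.} {\bf 195} (1998), 195--211.

\bibitem{wo} S. L. Woronowicz, Tannaka-Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, {\em Invent. Math.} {\bf 93} (1988), 35--76.

\end{thebibliography}

\end{document}
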